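\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\tilde{\Sigma}}
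\newcommand{\PS}{\mathbb{P}_{\mathrm{sph}}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Universal Lattice Codes for Arbitrarily Varying MIMO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that one lattice code achieves the white-input capacity of all MIMO fading channels at once, even if the channel matrix, known only to the receiver, changes arbitrarily within a codeword. Earlier capacity-achieving lattices need a constant matrix or knowledge of the fading law, and those that need neither leave a constant gap. Without a power constraint, we obtain lattices that reach the Poltyrev limit uniformly over all sequences of $m\times m$ matrices with coherence time $m$. They have the optimal dispersion and, near the limit, the optimal error exponent. No lattice tolerates a shorter coherence time. With a power constraint, the matrix may change at every channel use. At every positive rate, a lattice coset cut by a ball, with MMSE lattice decoding and no dither, satisfies a Feinstein-type bound for all channel sequences simultaneously, at a cost of $O(m\log T)$ nats over $T$ channel uses. For lattice codes this cost cannot be reduced to $o(m)$.
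\end{abstract}

\section{Introduction}
A transmitter with $m$ antennas sends a codeword to a receiver with $n$ antennas, which observes
\begin{equation}\label{eq:channel}
\yy_t=\HH_t\xx_t+\ww_t,\qquad t=1,\dots,T.
\end{equation}
The noise entries are independent $\mathcal{CN}(0,1)$. The codeword $\xx\in\C^N$, where $N=mT$, satisfies $\|\xx\|^2\le N$, so the SNR is absorbed in the matrices $\HH_t\in\C^{n\times m}$. Only the receiver knows $\HH=\operatorname{diag}(\HH_1,\dots,\HH_T)$. The white-input mutual information of the block is
\[
I(\HH)=\sum_{t=1}^T\log\det(\II+\HH_t^\dagger\HH_t),
\]
and we are interested in the class $\mathbb H=\{\HH: I(\HH)\ge T\mathsf C\}$. Nothing is assumed about the size of $\HH_t$ or about how it varies with $t$.

Call a sequence of codes \emph{fully universal} if, at rates arbitrarily close to $\mathsf C$, its error probability, averaged over the messages, tends to zero uniformly on $\mathbb H$. The usual compound channel is the subclass $\HH_1=\dots=\HH_T$. A fully universal code also achieves the capacity of every ergodic fading channel with white-input capacity $\mathsf C$, without knowledge of its law. This paper proves that fully universal lattice codes exist.

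\subsection{Discussion and Organization of the Work}
Compound Gaussian channels were studied with unstructured codes by Root and Varaiya \cite{RV}. Lattice codes with MMSE decoding achieve the white-input capacity of a given MIMO channel \cite{ECD}, and precoded integer forcing comes within a constant gap for all constant matrices \cite{OE}.

Two works are closest to this one. Campello, Ling and Belfiore \cite{CLB} removed the gap for constant matrices by means of algebraic lattices. They also achieved the capacity of single-antenna ergodic fading, but with a lattice that depends on the fading law. Luzzi and Vehkalahti \cite{LV} gave division algebra lattices that do not depend on the law and allow the matrix to change every $m$ channel uses, at the price of a constant gap. Polar lattices achieve capacity for a known i.i.d.\ scalar fading law \cite{LL}, and the MIMO scheme of \cite{HN} leaves a gap when only the receiver knows the channel. On the shaping side, the dither-free schemes with lattice decoding in \cite{CLB,dPZB} need an SNR threshold. For the Gaussian channel, \cite{CDL} removes the threshold with a dither and approaches the optimal dispersion at high SNR. To our knowledge, no lattice code was known to have both zero gap and independence of the fading law.

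The results are the following.
\begin{itemize}
\item In Section \ref{sec:infinite} we extend the universally good lattices of \cite[Thm.~2]{CLB} from one matrix to arbitrary sequences of matrices with coherence time $m$ (Theorem \ref{thm:infinite}). This closes the gap of \cite{LV}. The dispersion, and the error exponent near the limit, are as good as for the best lattice designed for one channel. The coherence time cannot be shortened. The algebraic input is supplied in Section \ref{sec:construction}.
\item In Section \ref{sec:shaping} we obtain fully universal lattice codes for \eqref{eq:channel} (Theorem \ref{thm:power}). They use equiprobable codewords and MMSE lattice decoding, with no dither and no SNR threshold. Universality costs $O(m\log T)$ nats per block, uniformly in $m$ and $n$, and Proposition \ref{prop:converse} shows that this is optimal up to the factor $\log T$. No number theory is needed here.
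\item In Section \ref{sec:ergodic} we deduce that the same codes achieve the white-input capacity of all ergodic MIMO channels, and the optimal dispersion of i.i.d.\ scalar fading.
\end{itemize}

The difficulty is one of counting. After quantization, a constant channel takes a number of values that does not grow with $T$, so a union bound can be combined with the Minkowski--Hlawka theorem \cite{CLB}. A varying channel takes at least exponentially many values, which is too many for a first moment. We use moments of order proportional to $N$, restricted to linearly independent tuples. Except with superexponentially small probability, this controls all competing lattice points outside one subspace of small dimension. That subspace depends on the channel and is treated deterministically.

Overcoming exponentially many states by a superexponential bound is Ahlswede's idea \cite{Ahl}; it was recently applied to unstructured universal quantizers in \cite{HOP}. Passing to linearly independent tuples goes back to Zyablov and Pinsker \cite{ZP}. The absorption of ill-conditioned channels by units follows \cite{CLB}, and competitors that depend linearly on the transmitted point are also treated separately in \cite{dPZB}.

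\section{Notation and Initial Definitions}
Logarithms are natural. The letters $c,C$ denote positive constants that may change from line to line. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{\rm op}$ for the operator norm, and $\|\xx\|_A^2=\xx^\dagger A\xx$. The density of $\mathcal{CN}(0,A)$ is $f_A$. Ties in decoding count as errors.

\subsection{Complex Lattices}
We identify $\C^N$ with $\R^{2N}$. Subspaces, dimension and linear independence are over $\R$ unless another field is named. A lattice $\Lambda$ has rank $2N$, covolume $V(\Lambda)$, and dual $\Lambda^*$ with respect to $\Re(\yy^\dagger\xx)$. The ball $\cB=\{\xx:\|\xx\|^2\le N\}$ satisfies
\begin{equation}\label{eq:ball}
\frac{(\pi e)^N}{e\sqrt N}\le\vol\cB=\frac{(\pi N)^N}{N!}\le(\pi e)^N.
\end{equation}
We often use the \emph{packing bound}: a $d$-dimensional ball of radius $r$ contains at most $(1+2r/s)^d$ points at mutual distance at least $s$, and is covered by that many balls of radius $s$.

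\subsection{Mean Values over Independent Tuples}
\begin{thm}[\cite{Siegel,Rogers,Schmidt}]\label{thm:mean}
Let $\Lambda\subset\C^N$ be a Haar-random lattice of covolume $V$. For $1\le k<2N$ and a Borel function $g\ge0$ on $(\C^N)^k$, the sum of $g$ over the linearly independent $k$-tuples in $\Lambda$ has mean $V^{-k}\int g$.
\end{thm}
Let $\uu$ be uniform modulo $\Lambda$. Integrating over the first point and applying the theorem to the differences gives, for $1\le k\le 2N$,
\begin{equation}\label{eq:affine}
\E\sum_{\substack{\xx_1,\dots,\xx_k\in\Lambda+\uu\\ \text{affinely independent}}}g(\xx_1,\dots,\xx_k)=V^{-k}\int g.
\end{equation}
The next lemma turns such formulas into tail bounds.

\begin{lemma}\label{lem:subspace}
Let $\mathcal X$ be a countable set with a map to a vector space over some field; independence refers to the images. Let $g:\mathcal X^j\to[0,\infty)$, where $\mathcal X$ and $g$ may be random. Let $\Pi$ be the sum of $g(\xi_1)\cdots g(\xi_k)$ over all $\xi_1,\dots,\xi_k\in\mathcal X^j$ whose $jk$ entries are together linearly independent. Suppose that $\E\Pi\le s^k$, where $s>0$. Then, with probability at least $1-\theta^{-k}$, there is a subspace $U$ with $\dim U\le j(k-1)$ such that the sum of $g$ over the $j$-tuples that are linearly independent modulo $U$ is less than $\theta s$.
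\end{lemma}
\begin{proof}
Suppose there is no such $U$. For fixed $\xi_1,\dots,\xi_{k-1}$, take $U$ to be the span of their entries; the sum over $\xi_k$ is then at least $\theta s$. Repeating this for $\xi_{k-1},\dots,\xi_1$ gives $\Pi\ge(\theta s)^k$. Apply Markov's inequality.
\end{proof}

\subsection{Quantizing Covariance Matrices}
Let $\cS_{m,T}$ be the set of block-diagonal Hermitian matrices $0\prec\Sigma\preceq\II$ with $T$ blocks of size $m$.

\begin{lemma}\label{lem:net}
For $0<\eta\le1$ there is a countable set $\mathcal N\subset\cS_{m,T}$ such that
\[
\sum_{\tS\in\mathcal N}(\det\tS)^m\le(3/\eta)^{Tm^2}
\]
and every $\Sigma\in\cS_{m,T}$ satisfies $e^{-\eta}\tS\preceq\Sigma\preceq e^{\eta}\tS$ for some $\tS\in\mathcal N$.
\end{lemma}
\begin{proof}
Work in the $Tm^2$-dimensional space of block-diagonal Hermitian matrices, and let $\omega$ be the volume of $\{-\II\preceq A\preceq\II\}$. Put $t=\eta/3$. The map $A\mapsto\Sigma^{1/2}A\Sigma^{1/2}$ has Jacobian $(\det\Sigma)^m$, so the set $\{(1-t)\Sigma\preceq A\preceq(1+t)\Sigma\}$ has volume $t^{Tm^2}(\det\Sigma)^m\omega$. It lies in $\{0\preceq A\preceq2\II\}$, which has volume $\omega$. Take $\mathcal N$ maximal such that these sets are disjoint. Comparing volumes gives the first claim. The second follows from maximality and $(1+t)/(1-t)\le e^{3t}$.
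\end{proof}

\section{The Infinite Arbitrarily Varying Channel}\label{sec:infinite}
\subsection{The Model}
In this section there is no power constraint, and constants depend only on $m$. The channel is constant on $L$ blocks of $m$ channel uses each:
\[
\YY_\ell=\HH_\ell\XX_\ell+\WW_\ell,\qquad\ell=1,\dots,L.
\]
Thus $T=mL$ and $N=m^2L$. The noise variance is $\sigma^2$. We take each $\HH_\ell$ square and invertible, since a tall matrix of rank $m$ can be replaced by $(\HH_\ell^\dagger\HH_\ell)^{1/2}$. Inputs and channels are then elements of the algebra $\cM=(\C^{m\times m})^L\cong\C^N$. Put $|\XX|=\prod_\ell|\det\XX_\ell|$. Multiplication by $\XX$ on either side scales volumes in $\cM$ by $|\XX|^{2m}$.

Let $P_e(\Lambda,\HH)$ be the error probability of closest-point decoding in $\HH\Lambda$, and let
\[
\mu=\frac{V(\HH\Lambda)^{1/N}}{\pi e\sigma^2},\qquad E(\mu)=\mu-1-\log\mu.
\]
The Poltyrev limit is $\mu=1$. Let $\Gamma_N$ be a sum of $N$ independent standard exponential variables. Comparing the Voronoi region with a ball of equal volume gives the sphere bound \cite{Poltyrev,IZF}, valid for every lattice:
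\begin{equation}\label{eq:sphere}
P_e(\Lambda,\HH)\ge\PP\{\Gamma_N>\mu e(N!)^{1/N}\},\qquad e(N!)^{1/N}=N+O(\log N).
\end{equation}
For $1\le\mu\le2$ the right side is at least $N^{-C}e^{-NE(\mu)}$.

\subsection{General Results}
\begin{thm}\label{thm:infinite}
For every $m$ there are $c,C>0$ and, for infinitely many $L$, a lattice $\Lambda\subset\cM$ such that for all invertible $\HH\in\cM$ and all $\sigma>0$,
\begin{align}
P_e(\Lambda,\HH)&\le N^Ce^{-N\min\{E(\mu),\,c\}}\qquad\text{if }\mu\ge1,\label{eq:exponent}\\
\bigl|P_e(\Lambda,\HH)-\PP\{\Gamma_N>\mu N\}\bigr|&\le C\log N/\sqrt N.\label{eq:dispersion}
\end{align}
\end{thm}
By \eqref{eq:sphere}, the exponent in \eqref{eq:exponent} is optimal for $\mu$ in a fixed interval to the right of $1$, and \eqref{eq:dispersion} gives the optimal dispersion. The case $\HH_1=\dots=\HH_L$ gives universally good lattices in the sense of \cite{CLB}. The case $m=1$ covers all diagonal channels.

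We apply Construction A to the following base lattice, obtained in Section \ref{sec:construction}. It is essential that the prime $p$ does not grow with $L$.

\begin{prop}\label{prop:base}
For every $m$ there is a prime $p$ and, for infinitely many $L$, a lattice $\Lambda_0\subset\cM$ with $V(\Lambda_0)=(\pi e/p)^N$ and a set $\mathcal H\subset\{\tilde\HH\in\cM:|\tilde\HH|=1\}$ of size at most $N^{CN}$, such that the following hold whenever $|\HH|=1$.
\begin{enumerate}
\item[(a)] $\|\HH\XX\|^2>16N/p^2$ for all nonzero $\XX\in\Lambda_0$.
\item[(b)] $\sum_{\XX\in\Lambda_0}e^{-\|\HH\XX\|^2/s}\le2(\pi s)^N/V(\Lambda_0)$ for all $s\ge2$.
\item[(c)] There are $\tilde\HH\in\mathcal H$ and $\UU\in\cM$ such that $\UU\Lambda=\Lambda$ for every lattice $p\Lambda_0\subset\Lambda\subset\Lambda_0$, and $\|\HH\UU\XX\|^2\ge e^{-2/N}\|\tilde\HH\XX\|^2$ for all $\XX\in\cM$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
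(i) \emph{Choice of the lattice.} Choose a uniformly random linear map $\Lambda_0/p\Lambda_0\to\mathbb F_p^N$, and let $\Lambda\subset\Lambda_0$ be the preimage of its kernel. With probability at least $1-p^{-N}$ the map is onto, and then $V(\Lambda)=(\pi e)^N$. Any $k$ points of $\Lambda_0$ that are linearly independent modulo $p\Lambda_0$ all lie in $\Lambda$ with probability $p^{-Nk}$.

Let $k=\lceil N/(p^2\log p)\rceil$ and $s=2e^{2/N}$. For $\tilde\HH\in\mathcal H$, apply Lemma \ref{lem:subspace} over $\mathbb F_p$ with $j=1$, $\mathcal X=\Lambda_0$ and $g(\XX)=\mathbf 1\{\XX\in\Lambda\}e^{-\|\tilde\HH\XX\|^2/s}$. By (b),
\[
(\E\Pi)^{1/k}\le p^{-N}\cdot2(\pi s)^N/V(\Lambda_0)=2e^2(2/e)^N.
\]
Take $\theta=(4|\mathcal H|)^{1/k}\le N^C$. A union bound gives a lattice $\Lambda$ of covolume $(\pi e)^N$ for which the conclusion of the lemma holds for all $\tilde\HH\in\mathcal H$. Fix it.

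(ii) \emph{An arbitrary channel.} By scaling, assume $|\HH|=1$, so that $\sigma^2=1/\mu$. Replacing $\HH$ by $\HH\UU$ as in (c) does not change $\HH\Lambda$. After this replacement there is a union $\Lambda'$ of at most $p^{k-1}\le e^{N/p^2}$ cosets of $p\Lambda_0$ with
\begin{equation}\label{eq:theta}
\sum_{\XX\in\Lambda\setminus\Lambda'}e^{-\|\HH\XX\|^2/2}\le N^C(2/e)^N.
\end{equation}

(iii) \emph{The error probability.} Let $1/2\le\mu\le3/2$ and $0\le b<N$. For $\vv\in\HH\Lambda\setminus\{0\}$, let $A_\vv$ be the event that $\|\WW-\vv\|^2\le\|\WW\|^2\le N-b$. It is empty unless $\|\vv\|\le2\sqrt N$. By (a), each coset of $p\Lambda_0$ gives at most one such $\vv$, and
\[
\PP(A_\vv)\le e^{-\mu\|\vv\|^2/4}\le e^{-2N/p^2}.
\]
So $\Lambda'$ contributes at most $e^{-N/p^2}$. For the other points, note that on $A_\vv$
\[
-\mu\|\WW\|^2\le-\|\WW\|^2-\|\WW-\vv\|^2+(2-\mu)(N-b).
\]
Integration gives $\PP(A_\vv)\le(\mu/2)^Ne^{(2-\mu)(N-b)}e^{-\|\vv\|^2/2}$. With \eqref{eq:theta} we obtain
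\begin{equation}\label{eq:master}
P_e(\Lambda,\HH)\le\PP\{\Gamma_N>\mu(N-b)\}+N^Ce^{-NE(\mu)-b/2}+e^{-N/p^2}.
\end{equation}
For $1\le\mu\le3/2$, take $b=0$ and use the Chernoff bound $\PP\{\Gamma_N>\mu N\}\le e^{-NE(\mu)}$ to get \eqref{eq:exponent}. Larger $\mu$ follow because the Voronoi region is convex, so $P_e$ decreases with $\mu$.

For \eqref{eq:dispersion} with $1/2\le\mu\le3/2$, take $b=(2C+2)\log N$ in \eqref{eq:master}, compare with \eqref{eq:sphere}, and use that the density of $\Gamma_N$ is $O(1/\sqrt N)$. Outside this range, \eqref{eq:sphere} and \eqref{eq:exponent} show that both probabilities are exponentially close to $1$, or both to $0$.
\end{proof}

The coherence time in Theorem \ref{thm:infinite} is the shortest possible. Suppose the blocks $\XX_\ell$ have fewer than $m$ columns, and take any nonzero lattice point $\XX$. The columns of each $\XX_\ell$ lie in a complex hyperplane, and some $\HH_\ell$ of determinant $1$ contracts that hyperplane by a factor $\varepsilon$. The Voronoi region of $\HH\Lambda$ then lies in a slab of width $\varepsilon\|\XX\|$. Hence $\sup_{|\HH|=1}P_e(\Lambda,\HH)=1$ for every lattice and every $\sigma$.

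\section{Shaping: A Lattice Coset in a Ball}\label{sec:shaping}
We return to \eqref{eq:channel}, where the matrix may change at every channel use and may have any rank. The codebook is $\cC=\cL\cap\cB$ for a fixed coset $\cL=\Lambda+\uu$, and its words are equiprobable. Put
\[
\Sigma=(\II+\HH^\dagger\HH)^{-1},\qquad\hat\xx=\Sigma\HH^\dagger\yy.
\]
Then $\Sigma\in\cS_{m,T}$ and $\det\Sigma=e^{-I(\HH)}$. Completing the square gives
\begin{equation}\label{eq:square}
\|\xx'\|^2+\|\yy-\HH\xx'\|^2=\|\xx'-\hat\xx\|_{\Sigma^{-1}}^2+\yy^\dagger(\II+\HH\HH^\dagger)^{-1}\yy.
\end{equation}
The MMSE lattice decoder \cite{ECD,CLB} minimizes \eqref{eq:square} over the whole coset $\cL$. We denote its error probability by $P_e(\cC,\HH)$. The energy of the effective noise is
\[
Z=\|\xx-\hat\xx\|^2_{\Sigma^{-1}}=\|\Sigma^{1/2}(\xx-\HH^\dagger\ww)\|^2.
\]

Let $\PS$ denote probability when $\xx$ is instead uniform on the sphere $\|\xx\|^2=N$. By \eqref{eq:square}, the information density of this input is
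\[
\imath=\log\frac{f_{\II}(\yy-\HH\xx)}{f_{\II+\HH\HH^\dagger}(\yy)}=I(\HH)+N-Z.
\]
Under $\PS$ we have $\E Z=\tr\Sigma+\tr(\II-\Sigma)=N$, and $\sqrt Z$ is $1$-Lipschitz in each of $\xx$ and $\ww$. Spherical and Gaussian concentration \cite{Ledoux} therefore give, with absolute constants,
\begin{equation}\label{eq:conc}
\PS\{|Z-N|\ge t\}\le Ce^{-ct^2/N},\qquad0\le t\le N.
\end{equation}

\begin{thm}\label{thm:power}
For every $R>0$ there are $c,C>0$ with the following property. For all $m\ge1$ and $T\ge C$ there is a code $\cC=\cL\cap\cB$ with $|\cC|\ge e^{NR}$ such that, for every $n$, every $\HH=\operatorname{diag}(\HH_1,\dots,\HH_T)$ and every $0\le a\le N$,
\begin{equation}\label{eq:main}
P_e(\cC,\HH)\le\PS\{\imath\le NR+Cm\log T+a\}+Ce^{-ca}.
\end{equation}
The constants can be chosen uniformly for $R$ in a compact subset of $(0,\infty)$.
\end{thm}
Apart from the term $Cm\log T$ and the constants, this is the form of Feinstein's bound \cite{Feinstein} for an unstructured code designed for one channel. The rate is $mR$ nats per channel use. Taking $a=t/2$ and using \eqref{eq:conc} gives full universality:

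\begin{cor}\label{cor:universal}
If $I(\HH)\ge NR+Cm\log T+t$ with $0\le t\le N$, then $P_e(\cC,\HH)\le Ce^{-ct^2/N}$.
\end{cor}

\subsection{Choice of the Coset}
Choose numbers, depending continuously on $R$, with
\[
\max\{0,1-R\}<\rho_0<e^{-R},\qquad\log(1+R)<R'<R,\qquad\delta=\rho_0/10.
\]
Let $k=\lceil\kappa N\rceil$, where $\kappa>0$ is small in terms of $R$. Constants in $e^{O(k)}$ depend only on $R$, while $c$ and $C$ may also depend on $\kappa$. We take $T$ large in terms of $R$ and $\kappa$. Then $\log N\le m\log T$, and $m\log T$ is as small a fraction of $N$ as we wish. Put $M=2e^{NR}$ and $V=\vol(\cB)/M$.

Given $\xx$, the estimate $\hat\xx$ has law $\mathcal{CN}(\xx-\Sigma\xx,\Sigma-\Sigma^2)$. Hence, for every $\xx'$ and $q$,
\begin{equation}\label{eq:kernel}
\PP\{\|\xx'-\hat\xx\|^2_{\Sigma^{-1}}\le q\mid\xx\}\le e^q\,\E\bigl[e^{-\|\xx'-\hat\xx\|^2_{\Sigma^{-1}}}\mid\xx\bigr]=e^q\pi^N\det(\Sigma)\,K_\Sigma(\xx,\xx'),
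\end{equation}
where $K_\Sigma(\xx,\xx')=f_{2\Sigma-\Sigma^2}(\xx'-\xx+\Sigma\xx)$.

\begin{lemma}\label{lem:coset}
There is a coset $\cL$ of a lattice of covolume $V$ with the following properties.
\begin{enumerate}
\item[(A)] For distinct $\xx,\xx'\in\cL$, the numbers $\|\xx\|^2$ and $\|\xx\pm\xx'\|^2$ exceed $\rho_0N$.
\item[(B)] For $\rho\in\{1-\delta/2,\,1+R\}$, every $\zz\in\C^N$ and every $\Sigma\in\cS_{m,T}$ with $\det\Sigma\ge e^{-NR}$, the ellipsoid $\|\xx-\zz\|^2_{\Sigma^{-1}}\le\rho N$ contains at most $e^{O(k)}+T^{Cm}M\rho^N\det\Sigma$ points of $\cL$.
\item[(C)] For every $\Sigma\in\cS_{m,T}$ there is a subspace $U$ with $\dim U\le2k-2$ such that the sum of $K_\Sigma$ over the pairs in $\cC\times\cL$ that are linearly independent modulo $U$ is at most $T^{Cm}(\det\Sigma)^{-C/T}M/V$.
\item[(D)] We have $|\cC|\ge M/2$. For every polynomial $g$ of degree at most $2k$ on $\R^{2N}$, the averages of $g$ over $\cC$ and over $\cB$ differ by at most $2e^{-NR/8}\max_\cB|g|$.
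\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ be Haar-random and $\uu$ uniform modulo $\Lambda$. We show that the total failure probability tends to zero as $T\to\infty$.

(A) Each of $\Lambda\setminus\{0\}$, $\Lambda+\uu$ and $\Lambda+2\uu$ has on average $M\rho_0^N\to0$ points in $\sqrt{\rho_0}\,\cB$.

For (B) and (C), take $\mathcal N$ from Lemma \ref{lem:net} with $\eta=1/T$, so that $\eta N=m$. For $\tS\in\mathcal N$ define $\theta=\theta(\tS)$ by $\theta^k=N(3T)^{mN}(\det\tS)^{-m}$. Then $\sum_{\tS}\theta^{-k}\le1/N$. If $\tS$ approximates $\Sigma$ as in that lemma, their determinants differ by a factor of at most $e^m$. Since $k\ge\kappa mT$,
\begin{equation}\label{eq:thetabound}
\theta\le T^{Cm}(\det\Sigma)^{-C/T}.
\end{equation}

(B) Put $\tilde\rho=e^\eta\rho$ and $\vv_0=0$, and consider the Hermitian form
\[
F(\vv_1,\dots,\vv_k)=\min_{\zz}\sum_{i=0}^k\|\vv_i-\zz\|^2_{\tS^{-1}}.
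\]
Its matrix is $(\II_k-\frac1{k+1}\mathbf 1\mathbf 1^\dagger)\otimes\tS^{-1}$, which has determinant $(k+1)^{-N}(\det\tS)^{-k}$. So the set $\Omega=\{F\le(k+1)\tilde\rho N\}$ satisfies
\[
\vol\Omega\le e^{(k+1)N}\int e^{-F/\tilde\rho}=\bigl(e(k+1)\bigr)^N\bigl((\pi e\tilde\rho)^N\det\tS\bigr)^k.
\]
By Theorem \ref{thm:mean} and Markov's inequality, with probability at least $1-2/N$ the following holds for all $\tS$ and both $\rho$: the set $\Omega$ contains at most $\theta^k\vol(\Omega)/V^k$ linearly independent $k$-tuples from $\Lambda$.

Suppose an ellipsoid as in (B) contains $\nu\ge1$ points of $\cL$, and fix one of them, $\xx_0$. The ellipsoid lies in a ball of radius $\sqrt{(1+R)N}$. By (A) and the packing bound, an affine subspace of dimension less than $k$ contains at most $D=e^{O(k)}$ of these points. If $\nu>D$, choosing points $\xx_1,\dots,\xx_k$ one at a time gives at least $(\nu-D)^k$ independent tuples $(\xx_i-\xx_0)_i$, all in $\Omega$. Therefore
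\[
\nu\le D+\theta\,\bigl(e(k+1)\bigr)^{N/k}(\pi e\tilde\rho)^N\det(\tS)/V.
\]
Now (B) follows from \eqref{eq:ball}, \eqref{eq:thetabound}, $\tilde\rho^N=e^m\rho^N$ and $(e(k+1))^{N/k}\le N^C$.

(C) Appendix \ref{app:kernel} gives, for each $\tS$, a function $\tilde K(\xx,\xx')$ that is a probability density in $\xx'$ and satisfies
\begin{equation}\label{eq:perturb}
K_\Sigma(\xx,\xx')\le e^{Cm}\tilde K(\xx,\xx')\quad\text{for all }\xx\in\cB,\ \xx'\in\C^N,\ e^{-\eta}\tS\preceq\Sigma\preceq e^\eta\tS.
\end{equation}
Apply Lemma \ref{lem:subspace} with $j=2$, $\mathcal X=\cL$ and $g(\xx,\xx')=\mathbf 1_\cB(\xx)\tilde K(\xx,\xx')$. Linearly independent points are affinely independent, so \eqref{eq:affine} gives $\E\Pi\le(\vol(\cB)/V^2)^k=(M/V)^k$. The conclusion of the lemma holds for all $\tS$ with probability at least $1-1/N$. Together with \eqref{eq:thetabound} and \eqref{eq:perturb}, this gives (C).

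(D) For small $\kappa$ the polynomials in question form a space of dimension $\binom{2N+2k}{2k}\le e^{NR/2}$. Let $(g_i)$ be a real orthonormal basis for the uniform distribution on $\cB$. Let $\Delta_i$ be the difference between $M^{-1}\sum_{\xx\in\cC}g_i(\xx)$ and the average of $g_i$ over $\cB$. Formula \eqref{eq:affine} for one and two points gives $\E\Delta_i^2=1/M$. So $\sum_i\Delta_i^2\le e^{-NR/4}$ with probability at least $1-e^{-NR/4}$. By Cauchy--Schwarz, $M^{-1}\sum_\cC g$ is then within $e^{-NR/8}\max_\cB|g|$ of the average of $g$ over $\cB$, for every $g$. The case $g=1$ gives $\bigl||\cC|/M-1\bigr|\le e^{-NR/8}$, and (D) follows.
\end{proof}

\subsection{The Error Probability}
Fix a coset as in Lemma \ref{lem:coset}, and let $\xx$ be uniform on $\cC$. Property (D) implies that the effective noise behaves as it does for a spherical input. The proof is in Appendix \ref{app:noise}.

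\begin{lemma}\label{lem:noise}
For every $\HH$, $0<q\le2N$ and $1\le a\le N$,
\[
\PP\{Z>q\}\le\PS\{Z>q-5a\}+Ce^{-ca}.
\]
\end{lemma}

We say that $\xx'\in\cL\setminus\{\xx\}$ \emph{beats} $\xx$ if \eqref{eq:square} is no larger at $\xx'$ than at $\xx$. The next lemma handles the competitors that (C) leaves out.

\begin{lemma}\label{lem:dependent}
Let $I(\HH)\ge NR'$, and let $U$ be any subspace with $\dim U\le2k-2$. The probability that $Z\le2N$ and $\xx$ is beaten by some $\xx'$ such that $\xx,\xx'$ are linearly dependent modulo $U$ is at most $e^{-cN}$.
\end{lemma}
\begin{proof}
By (A) and the packing bound, a subspace of dimension at most $2k$ contains at most $e^{O(k)}$ points of $\cL\cap4\cB$. We use this repeatedly.

Write $\xx^\perp$ for the projection onto $U^\perp$. Call $\xx'\in\cL$ \emph{flat} if $\|\xx'\|^2\le(1+\delta)N$ and $\|\xx'^\perp\|^2\le(1-\delta)N$. Cover the ball of radius $\sqrt{2N}$ in $U$ by $e^{O(k)}$ balls of radius $\sqrt{\delta N/2}$. Every flat point has squared distance at most $(1-\delta/2)N$ from one of the centers. By (B) with $\Sigma=\II$, the number of flat points is at most
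\begin{equation}\label{eq:flat}
e^{O(k)}\bigl(1+T^{Cm}M(1-\delta/2)^N\bigr).
\end{equation}
Call a codeword $\xx$ \emph{bad} if either
\begin{enumerate}
\item[1)] $\xx\in U+\R\xx'$ for some flat $\xx'$, or
\item[2)] $\|\HH(\xx-\xx')\|^2\le RN$ for some $\xx'\in\cL\cap U\cap4\cB$.
\end{enumerate}
The number of codewords of type 1) is again bounded by an expression of the form \eqref{eq:flat}. For type 2), choose $\lambda\le1$ with $I(\lambda\HH)=NR'$. For a given $\xx'$, such codewords satisfy $\|\xx\|^2+\|\lambda\HH(\xx-\xx')\|^2\le(1+R)N$. Completing the square puts them in an ellipsoid as in (B), with $\rho=1+R$ and determinant $e^{-NR'}$. So there are at most $e^{O(k)}(1+T^{Cm}M(1+R)^Ne^{-NR'})$ codewords of type 2). Since $R'>\log(1+R)$, the fraction of bad codewords is at most $e^{-cN}$ when $\kappa$ is small and $T$ is large.

Now fix a codeword $\xx$ that is not bad. It is not flat, so $\xx\notin U$, and every dependent $\xx'$ lies in $U+\R\xx$. If $Z\le2N$ and $\xx'$ beats $\xx$, then
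\[
\|\xx-\xx'\|\le\|\xx-\xx'\|_{\Sigma^{-1}}\le2\sqrt{2N},
\]
so $\xx'\in4\cB$. This leaves $e^{O(k)}$ candidates. For one of them, put $\vv=\xx'-\xx$, $h=\|\HH\vv\|^2$ and $\Delta=\|\xx'\|^2-\|\xx\|^2$. It beats $\xx$ exactly when $2\Re(\ww^\dagger\HH\vv)\ge h+\Delta$. By the Chernoff bound, this has probability at most
\begin{equation}\label{eq:pair}
e^{-s\Delta-s(1-s)h}\qquad\text{for every }s\ge0.
\end{equation}
There are three cases.

If $\|\xx'\|^2>(1+\delta)N$, then $s=1$ gives the bound $e^{-\delta N}$.

If $\xx'\in U$, then $h>RN$ because $\xx$ is not of type 2), and $\Delta\ge-(1-\rho_0)N$ by (A). Put $\gamma=R-1+\rho_0>0$. Then $s=\gamma/(2R)<1$ gives the bound $e^{-\gamma^2N/(4R)}$.

The remaining case, $\|\xx'\|^2\le(1+\delta)N$ and $\xx'\notin U$, cannot occur. Indeed, here $\xx\in U+\R\xx'$, so $\xx'$ is not flat. Thus $\xx^\perp$ and $\xx'^\perp$ are parallel, with squared norms between $(1-\delta)N$ and $(1+\delta)N$, and the components of $\xx$ and $\xx'$ in $U$ have squared norms at most $2\delta N$. For one choice of sign,
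\[
\|\xx\pm\xx'\|^2\le8\delta N+(\sqrt{1+\delta}-\sqrt{1-\delta})^2N\le10\delta N=\rho_0N,
\]
which contradicts (A).

The exponents in the first two cases depend only on $R$. For small $\kappa$, a union bound over the $e^{O(k)}$ candidates finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Write $I=I(\HH)$. If $I<NR'$, then $\PS\{\imath>NR\}\le Ce^{-cN}$ by \eqref{eq:conc}, and the right side of \eqref{eq:main} is at least $1$ for suitable constants. So assume $I\ge NR'$.

Let $1\le a\le N/10$ and $0<q\le2N$, and take $U$ from (C). An error requires one of three events:
\begin{itemize}
\item $Z>q$;
\item $Z\le q$, and $\xx$ is beaten by a point that is dependent on it modulo $U$;
\item some $\xx'$ independent of $\xx$ modulo $U$ has $\|\xx'-\hat\xx\|^2_{\Sigma^{-1}}\le q$.
\end{itemize}
Lemmas \ref{lem:noise} and \ref{lem:dependent} bound the first two. By \eqref{eq:kernel} and (C), the third has probability at most $2e^{q-I}T^{Cm}e^{CI/T}\pi^N/V$. Using \eqref{eq:ball}, we obtain for some $C_0$
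\begin{equation}\label{eq:three}
P_e(\cC,\HH)\le\PS\{Z>q-5a\}+e^{q-N-I+NR+C_0(m\log T+I/T)}+Ce^{-ca}.
\end{equation}
This holds trivially for $q\le0$ as well. Put $C_1=C_0(R+4)$ and choose
\[
q=\min\{2N,\ N+I-NR-C_1m\log T-a\}.
\]
If $I\le(R+3)N$, then $I/T\le(R+3)m$, and the second term of \eqref{eq:three} is at most $e^{-a}$. If $I>(R+3)N$, then for large $T$ we have $q=2N$, and the second term is at most $e^{-N}$.

When $q=2N$, the first term is at most $Ce^{-cN}$ by \eqref{eq:conc}. Otherwise it equals $\PS\{\imath<NR+C_1m\log T+6a\}$. Replacing $a$ by $a/10$ gives \eqref{eq:main} for $10\le a\le N$, and smaller $a$ are covered by enlarging $C$. All the conditions on $\kappa$, $T$ and the constants can be met uniformly on compact sets of rates.
\end{proof}

\subsection{The Cost of Universality}
A loss proportional to $m$ is inherent in the lattice structure, whatever the decoder. The mild condition on the covolume below holds for the codes of Theorem \ref{thm:power} when $N$ is large.

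\begin{prop}\label{prop:converse}
Let $\cC\subset(\Lambda+\uu)\cap\cB$ have at least $e^{NR}$ words, where $R>0$ and $V(\Lambda)\ge N^{-N}$. There is a channel \eqref{eq:channel} with $I(\HH)\ge NR+mR/4$ on which every decoder is correct with probability at most $(9N)^{T+1}e^{-mR/4}$.
\end{prop}
\begin{proof}
Minkowski's theorem gives a nonzero $\zz\in\Lambda^*$ with $\|\zz\|\le\sqrt2N$. Write its blocks as $\zz_t=\|\zz_t\|\mathbf e_t$ with unit vectors $\mathbf e_t\in\C^m$. Take $n=1$ and $\HH_t=h\mathbf e_t^\dagger$, where $h^{2T}=e^{NR+mR/4}$. Then $I(\HH)=T\log(1+h^2)\ge NR+mR/4$.

The quantity $\Re(\zz^\dagger\xx)$ is a nonzero real linear function of $\HH\xx\in\C^T$. On $\cC$ it lies in a coset of $\mathbb Z$, so it takes at most $4N^{3/2}$ values. Hence $\HH\cC$ lies in at most $4N^{3/2}$ cubes of dimension $2T-1$ and side $2h\sqrt N$. In one real dimension,
\[
\int\max_{|z|\le r}\pi^{-1/2}e^{-(y-z)^2}\,dy\le1+2r.
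\]
The probability of correct decoding is therefore at most
\[
\frac1{|\cC|}\int\max_{\xx\in\cC}f_\II(\yy-\HH\xx)\,d\yy\le e^{-NR}\cdot4N^{3/2}(3h\sqrt N)^{2T-1}.
\]
Finally, $h^{2T-1}\le e^{NR-mR/4}$.
\end{proof}
For fixed $T$ and $m\to\infty$ the error probability on this channel tends to $1$, while $\imath$ fluctuates by only $O(\sqrt N)=o(m)$. So the term $Cm\log T$ in \eqref{eq:main} cannot be replaced by $o(m)$. In particular, the gap per antenna and channel use can be made to vanish if $T\to\infty$, however $m$ grows, but not if $T$ stays bounded.

\section{Construction of Good Base Lattices}\label{sec:construction}
This section proves Proposition \ref{prop:base}.

\subsection{Division Algebras}
We use two known facts.

The first is the construction of Luzzi and Vehkalahti \cite{LV}, based on Martinet's class field tower. For every $m$ and infinitely many $L$, there are a totally complex number field $K$ of degree $2L$, a central division algebra $\mathcal D$ of dimension $m^2$ over $K$, and an order $\cO\subset\mathcal D$ with the following property. Under $\mathcal D\otimes_{\mathbb Q}\R\cong\cM$, the order is a lattice with
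\[
v:=V(\cO)^{1/N}\le23^{1/10}\cdot92.4/2<64.
\]
Enlarging $\cO$ only decreases $v$, so we take it maximal.

The second is Hey's formula \cite{BR}. The sum of $[\cO:J]^{-s}$ over the left ideals $J$ of finite index equals
\[
\prod_{\mathfrak p}\prod_{j=0}^{m/e_{\mathfrak p}-1}\bigl(1-\mathrm N\mathfrak p^{-(ms-je_{\mathfrak p})}\bigr)^{-1},
\]
where $\mathfrak p$ runs over the primes of $K$ and $e_{\mathfrak p}$ is the local index of $\mathcal D$. At $s=2$ this is at most $\zeta_K(2)^m\le\zeta(2)^{2T}$. So at most $X^2\zeta(2)^{2T}$ left ideals have index at most $X$.

Fix a prime $p>128m$, so that $p>2vm$. Put $\Lambda_0=\beta\cO$ with $\beta^2=\pi e/(pv)$. Then $V(\Lambda_0)=(\pi e/p)^N$.

\subsection{Distance and Flatness}
Estimates of the following kind appear in \cite{LV,LVL}. The AM--GM inequality for singular values gives $\|\XX\|^2\ge T|\XX|^{2/T}$ on $\cM$. A nonzero $\alpha\in\cO$ is invertible in $\mathcal D$, so $|\alpha|^{2m}=[\cO:\cO\alpha]\ge1$. For $|\HH|=1$ we get
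\[
\|\HH\beta\alpha\|^2\ge\beta^2T=\frac{\pi eN}{pvm}>\frac{16N}{p^2},
\]
which is (a).

For (b), consider $\cO^\sharp=\{\YY^\dagger:\YY\in\cO^*\}$, the dual of $\cO$ for the form $\Re\sum_\ell\tr(\XX_\ell\YY_\ell)$. This form is rational and nondegenerate on $\mathcal D$, so $\cO^\sharp\subset\mathcal D$. If $\alpha\in\cO^\sharp$ is nonzero, then $\alpha\cO$ is a sublattice of $\cO^\sharp$. Comparing covolumes gives $|\alpha|^{2m}\ge v^{-2N}$. Hence the minimum distance $d$ of $(\HH\Lambda_0)^*=\beta^{-1}(\HH^\dagger)^{-1}\cO^*$ satisfies
\[
d^2\ge\frac T{\beta^2v^2}\ge\frac{2N}{\pi e}.
\]
For $s\ge2$ this gives $\pi^2sd^2\ge4N$. By Poisson summation and the packing bound,
\[
\frac{V(\Lambda_0)}{(\pi s)^N}\sum_{\XX\in\Lambda_0}e^{-\|\HH\XX\|^2/s}=\sum_{\YY\in(\HH\Lambda_0)^*}e^{-\pi^2s\|\YY\|^2}\le1+\sum_{j\ge1}(2j+3)^{2N}e^{-4j^2N}\le2.
\]

\subsection{Quantizing the Channel}
For (c), compactness modulo units is not enough; we need to count the cells. Let $\mathcal U$ be the group of units of $\cO$ that are congruent to $1$ modulo $p\cO$. It has index at most $p^{2N}$ in $\cO^\times$. Left multiplication by $\mathcal U$ preserves every lattice between $p\Lambda_0$ and $\Lambda_0$.

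Put $b=10m$. Two generators of the same left ideal differ by a unit on the left. By the ideal count above, the nonzero $\alpha\in\cO$ with $|\alpha|^{2m}\le b^{2N}$ form at most $b^{4N}\zeta(2)^{2T}p^{2N}\le e^{CN}$ orbits $\mathcal U\alpha$. Let $\mathcal A$ be a set of representatives.

Let $|\HH|=1$. The convex body $\{\XX:\|\XX_\ell\|\le b\text{ for all }\ell\}$ has volume at least $(\pi b^2/m^2)^N>4^NV(\HH\cO)$. By Minkowski's theorem it contains a nonzero point $\mathbf G$ of $\HH\cO$. Since $1\le|\mathbf G|\le b^T$, we can write $\mathbf G=\HH\UU\alpha$ with $\UU\in\mathcal U$ and $\alpha\in\mathcal A$.

The matrix $\Sigma=b^{-2}\mathbf G^\dagger\mathbf G$ lies in $\cS_{m,L}$ and has determinant at least $b^{-2T}$. Approximate it by $\tS$ from Lemma \ref{lem:net} with $\eta=1/N$. Then $(\det\tS)^m\ge e^{-1}b^{-2N}$, so at most $e\,b^{2N}(3N)^N$ matrices $\tS$ occur.

The pair $(\alpha,\tS)$ determines $\|\HH\UU\XX\|^2=\|\mathbf G\alpha^{-1}\XX\|^2$ up to a factor $e^{\pm1/N}$, for all $\XX$. For each pair that occurs, put one matrix $\HH\UU$ that produces it into $\mathcal H$. Then $|\mathcal H|\le N^{CN}$ and (c) holds. \hfill$\square$

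\section{Ergodic Channels}\label{sec:ergodic}
Now let $\HH$ be random and independent of the message and the noise. Since our bounds hold for each realization, they can be averaged over any law. Corollary \ref{cor:universal} gives the following.

\begin{cor}
Let $0<\varepsilon\le1$, and let $T$ be large in terms of $R$ and $\varepsilon$. For every law of $\HH$, the code of Theorem \ref{thm:power} has error probability at most
\[
\PP\{I(\HH)<N(R+\varepsilon)\}+Ce^{-c\varepsilon^2N}.
\]
In particular, the error probability tends to zero for every stationary ergodic process with $\E\log\det(\II+\HH_1^\dagger\HH_1)>mR$.
\end{cor}
In the same way, the lattices of Theorem \ref{thm:infinite} reach the Poltyrev limit of every block-fading process for which $\log|\det\HH_\ell|$ obeys a weak law of large numbers. Theorem \ref{thm:power} is also accurate to second order.

\begin{cor}
Let $m=n=1$, and let the coefficients $h_t$ be i.i.d.\ with $\mathsf C=\E\log(1+|h|^2)>0$ and
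\[
\mathsf V=\operatorname{Var}\log(1+|h|^2)+1-\Bigl(\E\frac1{1+|h|^2}\Bigr)^2<\infty.
\]
For fixed $\tau\in\R$, the codes of Theorem \ref{thm:power} with $R=\mathsf C-\tau\sqrt{\mathsf V/T}$ satisfy $\limsup_{T\to\infty}P_e\le1-\Phi(\tau)$, where $\Phi$ is the standard normal distribution function.
\end{cor}
\begin{proof}
Put $s_t=(1+|h_t|^2)^{-1}$ and $\bar s=\E s_t$. Write the spherical input as $\sqrt T\mathbf g/\|\mathbf g\|$ with $\mathbf g$ standard Gaussian, and absorb the phase of $h_t$ in $w_t$. Let $z_t=\sqrt{s_t}g_t-\sqrt{1-s_t}w_t$. We have $\sqrt T/\|\mathbf g\|=1-(\|\mathbf g\|^2-T)/(2T)+O_P(1/T)$, and so
\[
Z=\|\zz\|^2-\bar s(\|\mathbf g\|^2-T)+O_P(1).
\]
Up to $O_P(1)$, the density $\imath$ is thus the sum of the i.i.d.\ terms
\[
\log(1+|h_t|^2)+(1-|z_t|^2)+\bar s(|g_t|^2-1).
\]
Given $h_t$, the variables $|z_t|^2$ and $|g_t|^2$ have mean $1$, variance $1$ and covariance $s_t$. So each term has mean $\mathsf C$ and variance $\mathsf V$. Average \eqref{eq:main} with $a=T^{1/4}$ and apply the central limit theorem.
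\end{proof}
Here $\mathsf V$ is the channel dispersion found by Polyanskiy and Verd\'u \cite{PV}. The code depends on the fading law only through its rate.

\section{Conclusion and Discussion}
Lattice codes with lattice decoding need neither a constant channel nor a known fading law to achieve the white-input capacity. For a fixed number of antennas, universality over all channel sequences costs only $O(\log T)$ nats per block.

Several points remain open. The proofs are existential and give no efficient decoder. A factor $\log T$ separates Theorem \ref{thm:power} from Proposition \ref{prop:converse}. Theorem \ref{thm:power} holds for all large lengths, but Theorem \ref{thm:infinite} holds only along the degrees of a class field tower. Theorem \ref{thm:infinite} also does not cover coherence times that exceed $m$ without being multiples of it, and it does not determine the best exponent far from the Poltyrev limit.

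\appendices
\section{Proof of \eqref{eq:perturb}}\label{app:kernel}
Let $\eta=1/T\le1/20$. Write $\Sigma=\tS^{1/2}(\II+\mathbf E)\tS^{1/2}$, so that $\|\mathbf E\|_{\rm op}\le2\eta$. Put $A=2\Sigma-\Sigma^2$ and $\tilde A=2\tS-\tS^2\succeq\tS$. The matrix
\[
\tS^{-1/2}(A-\tilde A)\tS^{-1/2}=2\mathbf E-\mathbf E\tS-\tS\mathbf E-\mathbf E\tS\mathbf E
\]
has operator norm at most $10\eta$. Hence $(1-10\eta)\tilde A\preceq A\preceq(1+10\eta)\tilde A$.

Let $\vv=\xx'-\xx+\tS\xx$ and $\mathbf d=(\Sigma-\tS)\xx$. For $\xx\in\cB$,
\[
\|\mathbf d\|_{\tilde A^{-1}}\le\|\mathbf d\|_{\tS^{-1}}=\|\mathbf E\tS^{1/2}\xx\|\le2\eta\sqrt N.
\]
Every Hilbert norm satisfies $\|\vv+\mathbf d\|^2\ge\|\vv\|^2/(1+\eta)-\|\mathbf d\|^2/\eta$. With $\lambda=(1+\eta)(1+10\eta)$ this gives
\[
\|\vv+\mathbf d\|^2_{A^{-1}}\ge\lambda^{-1}\|\vv\|^2_{\tilde A^{-1}}-4\eta N.
\]
Therefore
\[
K_\Sigma(\xx,\xx')=f_A(\vv+\mathbf d)\le e^{4\eta N}\Bigl(\frac\lambda{1-10\eta}\Bigr)^Nf_{\lambda\tilde A}(\vv).
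\]
Since $\eta N=m$, we may take $\tilde K(\xx,\xx')=f_{\lambda\tilde A}(\xx'-\xx+\tS\xx)$. \hfill$\square$

\section{Proof of Lemma \ref{lem:noise}}\label{app:noise}
Let $Z_\cC$, $Z_\cB$ and $Z_{\rm sph}$ denote $Z$ for an input uniform on the code, the ball and the sphere. We first compare the characteristic functions of $Z_\cC$ and $Z_\cB$.

The vector $\Sigma^{1/2}\HH^\dagger\ww$ is Gaussian with covariance $\II-\Sigma\preceq\II$. So for each $\xx\in\cB$,
\[
\E_\ww e^{Z/4}\le e^{N/2}2^N\le e^{2N}.
\]
The function $g_t(\xx)=\E_\ww\sum_{j<k}(itZ)^j/j!$ is a polynomial in $\xx$ of degree at most $2k$. For $\xx\in\cB$ and $|t|\le t_0:=e^{-3/\kappa}/4$,
\[
|\E_\ww e^{itZ}-g_t(\xx)|\le\frac{|t|^k\,\E_\ww Z^k}{k!}\le(4|t|)^ke^{2N}\le e^{-N}.
\]
In particular $|g_t|\le2$ on $\cB$. By (D), the two characteristic functions differ by at most $2e^{-N}+4e^{-NR/8}$ on $[-t_0,t_0]$.

Let $\xi$ be an independent real centered Gaussian of variance $a$, and let $J=[-a/2,\,q-a/2]$. The Fourier transform of $\mathbf 1_J$ is bounded by $\min\{2N,2/|t|\}$. Fourier inversion gives
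\[
\bigl|\PP\{Z_\cC+\xi\in J\}-\PP\{Z_\cB+\xi\in J\}\bigr|\le CNe^{-cN}+C\int_{t_0}^\infty e^{-at^2/2}\,dt\le Ce^{-ca}.
\]
Since $\PP\{|\xi|>a/2\}\le2e^{-a/8}$, it follows that
\begin{equation}\label{eq:codeball}
\PP\{Z_\cC\le q\}\ge\PP\{Z_\cB\le q-a\}-Ce^{-ca}.
\end{equation}

Finally, write the uniform point of $\cB$ as $\varrho$ times a uniform point of the sphere. We have $\PP\{\varrho^2<1-a/N\}=(1-a/N)^N\le e^{-a}$. Outside this event the two points are within $a/\sqrt N$ of each other, so $\sqrt{Z_\cB}\le\sqrt{Z_{\rm sph}}+a/\sqrt N$. If also $Z_{\rm sph}\le q-5a\le2N$, then
\[
Z_\cB\le Z_{\rm sph}+2\sqrt2\,a+a\le q-a.
\]
Together with \eqref{eq:codeball}, this proves the lemma. \hfill$\square$

\end{document}
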